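# Distinguishability and conformal capacity: the impossibility of perfect isotropic cloaking in electrical impedance tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** In electrical impedance tomography an inclusion is distinguishable if it changes the boundary data by more than the noise level $\delta$. This paper bounds the total information above that level, for arbitrary inclusions and bounded measurable conductivities in any dimension $d\ge2$. The bound is an explicit constant times $\log^d(1/\delta)$ times the conformal capacity of the inclusion in the domain. For isotropic media it is independent of the conductivity, and it is attained by ball inclusions at every depth. A region that carries no current lowers the bound. This gives the main result: no bounded and uniformly positive isotropic conductivity is a perfect cloak. Neither regularity nor small contrast is assumed, so the result holds in a class where uniqueness in Calderón's problem fails for $d\ge3$. We also show that isotropic cloaking to accuracy $\delta$ requires a total variation of order at least $\log(1/\delta)$, and we bound from below the anisotropy that a perfect cloak would need.

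## 1. Introduction

Electrical impedance tomography (EIT) seeks the conductivity inside a body from currents and voltages on its surface. The problem is only logarithmically stable [1, 24], and an inclusion becomes harder to detect as it is moved away from the boundary. How much harder depends on the material between the inclusion and the boundary. Two questions arise. How much information about an inclusion can reach the boundary through an arbitrary medium? Can a medium stop all of this information, and still look like a homogeneous body?

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. For $M\geq1$ let $\mathcal S_M$ be the class of measurable, real symmetric matrix functions with $M^{-1}I\le\sigma\le MI$. A conductivity is *isotropic* if $\sigma=\gamma I$, and it is then identified with $\gamma$. The electric potential satisfies
$$\nabla\cdot(\sigma\nabla u)=0, \tag{1.1}$$
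and the measurements are modelled by the Dirichlet-to-Neumann (DN) map
$$\Lambda(\sigma):H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega),\qquad u|_{\partial\Omega}\mapsto\nu\cdot\sigma\nabla u .$$
Its operator norm is denoted by $\|\cdot\|_*$.

Suppose that $\tilde\sigma=\sigma$ outside a compact set $K\subset\Omega$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of $\Lambda(\tilde\sigma)-\Lambda(\sigma)$. Then $\lambda_1$ is the *distinguishability* of the inclusion [19, 9], and the $j$th optimal boundary pattern is useful at noise level $\delta$ if $\lambda_j>\delta$ [14]. The number of significant digits carried by all patterns together is measured by
$$\mathcal I(\delta)=\sum_j\log_+(\lambda_j/\delta).$$

Garde and Knudsen [12] bounded $\lambda_1$ in terms of depth for a disk inclusion in a homogeneous disk. Garde and Hyvönen [11] obtained optimal bounds for perfectly conducting balls in all dimensions. Other depth dependent estimates are found in [2, 25], and singular value counts for Calderón's problem are studied in [28]. The arguments in [11, 12] use Möbius transformations, which restricts them to balls in a homogeneous background.

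A conductivity outside a set $E\Subset\Omega$ is a *perfect cloak* if the DN map equals $\Lambda(1)$ whatever is placed in $E$. The cloak of Greenleaf, Lassas and Uhlmann [16] is both singular and anisotropic. Nonsingular and isotropic designs are known which cloak approximately [21, 15, 3], and passivity excludes perfect cloaking over a band of frequencies [7].

For the static problem in the plane, an isotropic perfect cloak is excluded by the uniqueness theorem of Astala and Päivärinta [4]. For $d\ge3$ it is excluded if the cloak has some regularity: Lipschitz [6], $W^{1,2}$ [8], or $C^{0,1/2}$ [23]. Those arguments rest on uniqueness or unique continuation. However, uniqueness fails for bounded measurable isotropic conductivities in three dimensions [26], and in all dimensions $d\geq3$ it fails even with some fractional Sobolev regularity [8]. As far as we know, the existence of a bounded isotropic perfect cloak has remained undecided.

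We treat both questions with one inequality. Put
$$W(\sigma,\xi)=\frac{(\sigma\xi\cdot\xi)^{d/2}}{\sqrt{\det\sigma}},\qquad c_d=\frac{|\mathbb B^{d-1}|}{d\,(2\pi)^{d-1}}=\frac{2}{d!\,|\mathbb S^{d-1}|}.$$
Call $\varphi:\mathbb R^d\to[0,1]$ *admissible* for $(K,\Omega)$ if it is Lipschitz, vanishes on $K$ and equals $1$ outside $\Omega$. Define
$$\operatorname{Cap}_\sigma(K,\Omega)=\inf_{\varphi\text{ admissible}}\int_\Omega W(\sigma,\nabla\varphi)\,dx .$$
For isotropic conductivities $W(\gamma,\xi)=|\xi|^d$, so this is the usual conformal capacity and does not depend on $\gamma$. Theorem 3.2 states that
$$\limsup_{\delta\to0}\frac{\mathcal I(\delta)}{\log^d(1/\delta)}\le 2^{1-d}c_d\operatorname{Cap}_\sigma(K,\Omega).\tag{1.2}$$
Equality holds for ball inclusions at any depth in a ball with any $C^2$ isotropic background (Theorem 4.2).

A smooth medium therefore transmits the maximal amount of information between two spheres. A medium with a current-free region transmits strictly less, and so it cannot imitate the smooth one. This leads to the main result, Theorem 5.2:

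> *Let $\gamma$ be a bounded, uniformly positive, measurable isotropic conductivity with the same DN map as a $C^2$ isotropic conductivity. Then multiplying $\gamma$ by a constant other than $1$ on any set of positive measure changes the DN map. In particular, there is no bounded isotropic perfect cloak.*

Several ideas are borrowed. For holomorphic functions of one variable, the relation between condenser capacity and the singular values of a restriction operator is classical [29, 27]. Following a Gram determinant of solutions through nested balls is the method of Li and Wang [22], who counted solutions of polynomial growth for measurable coefficients; see also [10]. Their constant depends on the ellipticity ratio. Estimates in nested layers also underlie the local approximation spaces of [5]. The new points here are a sharp constant that does not depend on the contrast, arbitrary geometry, and the gain from current-free sets. The cloaking theorem depends on the sharp constant and on this gain.

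Two limitations should be noted. We do not prove that $\Lambda(\gamma)=\Lambda(1)$ forces $\gamma=1$, only that such a $\gamma$ hides nothing. We also do not claim equality in (1.2) for general shapes.

Throughout, solutions are complex valued and $\|\cdot\|_F$ is the $L^2(F)$-norm. For a bounded Lipschitz domain $U$, let $\mathcal H(\sigma,U)$ be the space of $H^1(U)$-solutions of (1.1) modulo constants, with norm $\|\nabla u\|_U$. For measurable $F\Subset U$ the map $u\mapsto\nabla u|_F$ is compact by the Caccioppoli inequality. Its singular values are written $s_j(\sigma;F,U)$, and they are at most $1$. Coefficients are extended by zero in the definition
$$\omega(f,t)=\sup_{|y|\le t}\|f(\cdot+y)-f\|_{L^1(\mathbb R^d)}.$$
This modulus is subadditive in $t$, and tends to $0$ with $t$ for every $f\in L^1$.

Section 2 counts the solutions that decay slowly across a thin layer. Section 3 combines the layers to prove (1.2), and Section 4 shows that the bound is attained. Cloaking is treated in Section 5, and Section 6 concludes. Standard facts on DN maps are collected in Appendix A.

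## 2. Decay of solutions across a thin layer

In this section we work in a model cell. For a large number $L$ define
$$Q=(0,L^2)^{d-1}\times(0,1/L),\qquad Q^0=(0,L^2)^{d-1}\times(0,1),$$
$$Q^*=(-2L,L^2+2L)^{d-1}\times(-L,1).$$
We call these the *slab*, the *core* and the *box*. The slab lies almost one unit below the top of the box, and far from its other faces. Constants $c,C$ depend only on $d$ and $M$, while $C_L$ may also depend on $L$.

### 2.1. Constant conductivities

**Lemma 2.1.** *Let $L\ge L_0(d,M)$, let $S\in\mathcal S_M$ be constant, and let $\kappa\ge0$. The space of $H^1(Q^*)$-solutions of $\nabla\cdot(S\nabla u)=0$ has a subspace of codimension at most*
$$n_S(\kappa)=L^{2d-2}\big(d\,c_d\,W(S,e_d)+C/L\big)\kappa^{d-1}+C_L \tag{2.1}$$
*on which*
$$\|u\|_Q\le C_L\,e^{-\kappa}\|\nabla u\|_{Q^*}. \tag{2.2}$$

*Proof.* We first require $u$ to have mean zero on $Q^*$, so that $\|u\|_{H^1(Q^*)}\le C_L\|\nabla u\|_{Q^*}$.

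Write $S=\begin{pmatrix}S'&b\\ b^T&s\end{pmatrix}$ and $\Sigma=S'-bb^T/s$. For $\eta\in\mathbb R^{d-1}$ the function $e^{i\eta\cdot x'+\mu(\eta)x_d}$ is a solution when
$$\mu(\eta)=(\Sigma\eta\cdot\eta/s)^{1/2}-i\,b\cdot\eta/s .$$
Since $\det\Sigma=\det S/s$,
$$|\{\eta:\operatorname{Re}\mu(\eta)\le1\}|=|\mathbb B^{d-1}|\,W(S,e_d). \tag{2.3}$$

Multiply the trace of $u$ on the top face by a fixed cutoff, compactly supported in that face and equal to $1$ on $[-L,L^2+L]^{d-1}$. Expand the product in a Fourier series of period $L_1=L^2+4L$, with coefficients $f_\eta$, and put
$$v(x)=\sum_{\eta\in(2\pi/L_1)\mathbb Z^{d-1}}f_\eta\,e^{i\eta\cdot x'+\mu(\eta)(x_d-1)},\qquad w=u-v .$$
Both functions are solutions and depend linearly on $u$. Their $H^1(Q^*)$-norms are at most $C_L\|\nabla u\|_{Q^*}$.

Next require $f_\eta=0$ whenever $(1-1/L)\operatorname{Re}\mu(\eta)\le\kappa$. Parseval's identity then gives (2.2) with $v$ on the left. By (2.3) the number of these conditions is at most
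$$\Big(\frac{L_1}{2\pi}\Big)^{d-1}|\mathbb B^{d-1}|\,W(S,e_d)\Big(\frac{\kappa}{1-1/L}+C\Big)^{d-1},$$
which has the form (2.1).

The function $w$ vanishes on $[-L,L^2+L]^{d-1}\times\{1\}$. The affine reflection $x\mapsto x-2(x_d-1)Se_d/s$ fixes the plane $x_d=1$ and preserves the equation. Odd reflection therefore extends $w$ to a solution in the $cL$-neighbourhood of $Q$, with comparable norm.

Cover $Q$ by at most $CL^{d-1}$ balls centred in $Q$ and of radius $c'L$, where $c'=c'(d,M)$ is much smaller than $c$. Require $w$ to vanish to order $\lceil\kappa\rceil$ at every centre. After a linear change of variables $w$ is harmonic, so this is at most $C(\kappa^{d-1}+1)$ conditions per ball. Homogeneous harmonic polynomials of different degrees are orthogonal on balls, so for small $c'$ the norm of $w$ on each ball is at most $Ce^{-\kappa}$ times its norm on the concentric ball of radius $cL$. Hence (2.2) holds with $w$ on the left. Since $L^{d-1}\le L^{2d-2}/L$, the additional conditions are absorbed in (2.1). ∎

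### 2.2. Measurable conductivities and current-free sets

**Lemma 2.2.** *Let $L\ge L_0$ and $\kappa_0\ge1$. There is $\varepsilon=\varepsilon(d,M,L,\kappa_0)>0$ such that the following hold, with $C_L$ independent of $\kappa_0$.*

1. *Let $\sigma\in\mathcal S_M$ have mean $S$ on $Q^*$, and assume $\int_{Q^*}|\sigma-S|\le\varepsilon$. Then for $0\le\kappa\le\kappa_0$ the $H^1(Q^*)$-solutions of (1.1) satisfy (2.2) on a subspace of codimension at most $n_S(\kappa)$.*
2. *If $|Q^*\setminus E|\le\varepsilon$, then every $u\in H^1(Q^*)$ with mean zero satisfies*
$$\|u\|_Q\le C_L\big(e^{-\kappa_0}\|\nabla u\|_{Q^*}+\|\nabla u\|_{Q^*\cap E}\big).$$

*Proof.* For part 1, let $u_0$ solve the equation for $S$ with the boundary values of $u$. Then $u\mapsto u_0$ is linear and $\|\nabla u_0\|_{Q^*}\le M\|\nabla u\|_{Q^*}$. We claim that
$$\|u-u_0\|_{Q^*}\le e^{-\kappa_0}\|\nabla u\|_{Q^*}$$
when $\varepsilon$ is small.

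Otherwise there are counterexamples $\sigma_i,S_i,u_i$ with $\|\nabla u_i\|_{Q^*}=1$, with $S_i$ convergent, and with $\sigma_i-S_i\to0$ in $L^1$ and hence in $L^2$. The differences $w_i=u_i-u_{0,i}$ are bounded in $H_0^1(Q^*)$, and for $\psi\in C_c^\infty(Q^*)$
$$\int S_i\nabla w_i\cdot\nabla\psi=\int(S_i-\sigma_i)\nabla u_i\cdot\nabla\psi\to0 .$$
Thus $w_i\rightharpoonup0$, and Rellich's theorem gives $w_i\to0$ in $L^2$, a contradiction. Part 1 follows by imposing the conditions of Lemma 2.1 on $u_0$.

For part 2, the Sobolev–Poincaré inequality with $p=2d/(d+2)$ and Hölder's inequality give
$$\|u\|_{Q^*}\le C_L\|\nabla u\|_{L^p(Q^*)}\le C_L\big(\varepsilon^{1/d}\|\nabla u\|_{Q^*}+\|\nabla u\|_{Q^*\cap E}\big).$$
Take $\varepsilon\le e^{-d\kappa_0}$. ∎

## 3. Capacity bounds on distinguishability of inclusions

In this section the domain is cut into thin layers along the level sets of an admissible function. The result is the following inequality, from which all our bounds are derived. The set $E$ in it is needed only in Section 5.

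**Proposition 3.1.** *Let $U$ be a bounded Lipschitz domain, $K\subset U$ compact, $\varphi$ admissible for $(K,U)$, and $\eta>0$. There are $\theta,C_\eta>0$, depending only on these data and on $M$, with the following property.*

*Let $\sigma\in\mathcal S_M$, let $E\subset U$ be measurable, and let $X\subset\mathcal H(\sigma,U)$ be a finite-dimensional subspace such that*
$$\|\nabla u\|_E\le\theta\|\nabla u\|_K,\qquad u\in X. \tag{3.1}$$
*Let $s_j(X)$ be the singular values of $u\mapsto\nabla u|_K$ on $X$. Then for all $T\ge1$*
$$\sum_j\big(T+\log s_j(X)\big)_+\le T^d\Big(c_d\int_{U\setminus E}W(\sigma,\nabla\varphi)\,dx+\eta+C_\eta\,\varpi\Big), \tag{3.2}$$
*where $\varpi=\omega(\sigma,1/T)+\omega(\chi_E,1/T)+1/T$.*

*Proof.* By truncation, mollification and interpolation, $\varphi$ can be approximated in $W^{1,d}$ by admissible piecewise affine functions that equal $1$ outside a compact subset of $U$. The integral in (3.2) is continuous under this approximation, uniformly in $\sigma$ and $E$. We may therefore assume that $\varphi$ is such a function, with $\nabla\varphi$ supported on finitely many simplices $P$, on each of which it is a constant $g_P\neq0$.

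Replace $X$ by the span of the singular vectors with $s_j(X)>e^{-T}$, and represent it by a linear space of functions. Then $\|\nabla u\|_K$ is a norm on $X$.

We shall fix $L$ first and $\kappa_0$ afterwards. The constants $C_1,C_2,C_3$ depend on $d,M,\varphi,L$ but not on $\kappa_0$, while $C'$ may also depend on $\kappa_0$. None of them depends on $T,\sigma,E$ or $X$.

*Step 1: layers and cells.* Let $n$ be a positive integer, to be chosen in Step 3, and put
$$h=1/n,\qquad U_k=\{x\in U:\varphi(x)\le kh\},\qquad 0\le k\le n .$$
Thus $K\subset U_0$ and $U_n=U$.

For each $P$, use a similarity of ratio $\ell=h/|g_P|$ to introduce coordinates $y$ in which $\varphi=hy_d$ on $P$. Translate the model cell of Section 2 by $(L^2\mathbb Z)^{d-1}\times\mathbb Z$ in these coordinates, and keep the translates whose core meets $P$. Their slabs, cores and boxes are again denoted by $Q,Q^0,Q^*$. A cell belongs to *layer $k$* if $k<y_d<k+1$ on its core. Up to a null set, the sets $Q\cap P$ of layer $k$ cover
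$$\{kh<\varphi<kh+h/L,\ \nabla\varphi\ne0\}. \tag{3.3}$$

Let $\varepsilon$ be as in Lemma 2.2, and let $S_Q$ be the mean of $\sigma$ on $Q^*$. A cell is called

- *hidden* if $Q^*\subset P$ and $|Q^*\setminus E|\le\varepsilon\ell^d$;
- *regular* if $Q^*\subset P$, it is not hidden, and $\int_{Q^*}|\sigma-S_Q|\le\varepsilon\ell^d$;
- *exceptional* otherwise.

*Step 2: the estimate in one cell.* Let $0\le\kappa\le\kappa_0$. For each cell of layer $k$ there is a set $N_Q\subset U_{k+1}$ within distance $C_1h$ of the core, and a subspace of $X$ of codimension at most $n_Q(\kappa)$, on which
$$\|u\|_{Q\cap P}\le C_1h\big(e^{-\kappa}\|\nabla u\|_{N_Q}+\|\nabla u\|_{N_Q\cap E}\big). \tag{3.4}$$

For hidden and regular cells this is Lemma 2.2 with $N_Q=Q^*$. For a hidden cell $n_Q=1$. For a regular cell $n_Q$ is given by (2.1) with $W(S_Q,g_P/|g_P|)$ in place of $W(S,e_d)$.

For an exceptional cell, cover $Q\cap P$ by the cubes of a grid of side $c\,e^{-\kappa_0}h$ that meet it, and let $N_Q$ be their union. Since $\varphi\le kh+h/2$ on $Q\cap P$, these cubes lie in $U_{k+1}$ if $c=c(d,\varphi)$ is small. Require $u$ to have mean zero on each cube. Poincaré's inequality gives (3.4) with $n_Q\le C'$.

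*Step 3: multiplying the layers.* Let $\chi$ be the function of $\varphi$ that equals $1$ for $\varphi\le kh$, equals $0$ for $\varphi\ge kh+h/L$, and is affine in between. It has compact support in $U$, and $\nabla\chi$ vanishes almost everywhere outside (3.3). The Caccioppoli inequality gives $\|\nabla u\|_{U_k}\le C\|u\nabla\chi\|_U$.

The sets $N_Q$ have bounded overlap, so we can sum the squares of (3.4) over layer $k$. Taking $\theta=e^{-\kappa_0}$ in (3.1), we obtain
$$\|\nabla u\|_{U_k}\le C_2e^{-\kappa}\|\nabla u\|_{U_{k+1}} \tag{3.5}$$
on a subspace of codimension at most $\sum_{Q\in\text{layer }k}n_Q(\kappa)$. We may take $C_2\ge1$.

Assume that $\kappa_1=\kappa_0-\log C_2\ge1$, and choose $n=\lceil T/\kappa_1\rceil$. Let $t_{k,j}\le1$ be the singular values of the identity from $(X,\|\nabla\cdot\|_{U_{k+1}})$ to $(X,\|\nabla\cdot\|_{U_k})$. By (3.5) and the min–max principle,
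$$\sum_j(\kappa_1+\log t_{k,j})\le\int_0^{\kappa_1}\#\{j:t_{k,j}>e^{-\kappa}\}\,d\kappa\le\sum_{Q\in\text{layer }k}\int_0^{\kappa_0}n_Q(\kappa)\,d\kappa .$$
The product $\prod_jt_{k,j}^2$ is the ratio of the Gram determinants of a basis of $X$ on $U_k$ and on $U_{k+1}$. These ratios telescope, so $\prod_js_j(X)\le\prod_{k,j}t_{k,j}$. Since $T\le n\kappa_1$, it follows that
$$\sum_j\big(T+\log s_j(X)\big)\le\sum_Q\int_0^{\kappa_0}n_Q(\kappa)\,d\kappa, \tag{3.6}$$
where the sum is now over all cells.

*Step 4: counting cells.* The boxes have bounded overlap and diameter comparable to $h$, and $h\le\kappa_0/T$. For $f=\sigma$ and $f=\chi_E$, subadditivity of $\omega$ gives
$$\sum_{Q^*\subset P}\frac1{|Q^*|}\int_{Q^*}\int_{Q^*}|f(x)-f(y)|\,dx\,dy\le C'\omega(f,1/T). \tag{3.7}$$
At most $C'h^{1-d}$ cells fail to satisfy $Q^*\subset P$. By (3.7) for $\sigma$, there are thus at most $C'h^{-d}\varpi$ exceptional cells.

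A regular cell is not hidden, so (3.7) for $\chi_E$ shows that the regular cores meet $E$ in a set of measure at most $C'\varpi$. As $W$ is Lipschitz in its first argument, (3.7) for $\sigma$ then gives
$$\sum_{Q\text{ regular}}|Q^0|\,W(S_Q,g_P)\le\int_{U\setminus E}W(\sigma,\nabla\varphi)\,dx+C'\varpi .$$
A core has volume $|Q^0|=L^{2d-2}h^d|g_P|^{-d}$. Integrating (2.1), a regular cell contributes at most
$$(n\kappa_0)^d\,|Q^0|\Big(c_dW(S_Q,g_P)+|g_P|^d\big(C/L+C_L\kappa_0^{1-d}\big)\Big)$$
to (3.6). The contribution $\kappa_0$ of a hidden cell is bounded by the last of these terms. Hence the right side of (3.6) is at most
$$(n\kappa_0)^d\Big(c_d\int_{U\setminus E}W(\sigma,\nabla\varphi)\,dx+\frac CL\int_U|\nabla\varphi|^d\,dx+C_3\kappa_0^{1-d}+C'\varpi\Big).$$
Finally, $n\kappa_0\le(\kappa_0/\kappa_1)T+\kappa_0$, and $\kappa_0/\kappa_1\to1$ as $\kappa_0\to\infty$. Choosing $L$ large and then $\kappa_0$ large gives (3.2). ∎

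**Theorem 3.2.** *Let $\sigma,\tilde\sigma\in\mathcal S_M$ agree outside a compact set $K\subset\Omega$. Then*
$$\limsup_{\delta\to0}\frac{\mathcal I(\delta)}{\log^d(1/\delta)}\le2^{1-d}c_d\operatorname{Cap}_\sigma(K,\Omega).$$

*Proof.* We have $\mathcal I(\delta)=\max_m\sum_{j\le m}\log(\lambda_j/\delta)$. By Lemma A.1(1),
$$\mathcal I(\delta)\le2\sum_j\big(T+\log s_j(\sigma;K,\Omega)\big)_+,\qquad T=\tfrac12\log(C/\delta).$$
Apply Proposition 3.1 with $E=\emptyset$ to the span of the finitely many singular vectors that contribute. Let $T\to\infty$, then $\eta\to0$, and minimize over $\varphi$. ∎

The depth dependence is contained in the capacity, and it is the same for all isotropic media.

**Corollary 3.3.** *In Theorem 3.2 there is $c>0$ such that $\lambda_j\le\exp(-cj^{1/(d-1)})$ for all large $j$. If $\sigma$ is isotropic and $K\subset\overline{B(z,R)}$, where $R<\varrho=\operatorname{dist}(z,\partial\Omega)$, then*
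$$\limsup_{\delta\to0}\frac{\mathcal I(\delta)}{\log^d(1/\delta)}\le\frac{2^{2-d}}{d!\,\log^{d-1}(\varrho/R)} .$$

*Proof.* For large $t$ we have $j\log\lambda_j\le-jt+\mathcal I(e^{-t})\le-jt+Ct^d$. Taking $t=(j/2C)^{1/(d-1)}$ gives the first claim. For the second, use $\varphi=\log(|x-z|/R)/\log(\varrho/R)$ truncated to $[0,1]$. It satisfies $\int|\nabla\varphi|^d=|\mathbb S^{d-1}|\log^{1-d}(\varrho/R)$. ∎

*Remark.* In [12] the singular values are taken in $\mathcal L(L^2(\partial\Omega))$. If $\partial\Omega$ is smooth and $\sigma$ is constant near it, the solution operator maps $L^2(\partial\Omega)$ into $H^1(U)$ for every $U\Subset\Omega$. Applying Proposition 3.1 in $U$ and exhausting $\Omega$ shows that Theorem 3.2 also holds for those singular values.

## 4. Tightness of the bounds for ball inclusions

In this section we show that Theorem 3.2 is attained. The lower bound uses the frequency function of Almgren and of Garofalo and Lin [13]. What matters is that the leading term comes with no loss in the constant. We write $B_\rho=B(0,\rho)$.

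**Lemma 4.1.** *Let $0<r<R$, put $b=\log(R/r)$, and let $\gamma_0\in C^2(\overline{B_R})$ be positive. The numbers $s_j=s_j(\gamma_0;\overline{B_r},B_R)$ satisfy, as $T\to\infty$,*
$$N(T):=\#\{j:s_j>e^{-T}\}\sim\frac{2}{(d-1)!}\Big(\frac Tb\Big)^{d-1},\qquad\sum_j(T+\log s_j)_+\sim\frac{2\,T^d}{d!\,b^{d-1}} . \tag{4.1}$$

*Proof.* By scaling we may take $R=1$, and it suffices to consider real solutions. If $u$ is a solution, then $v=\sqrt{\gamma_0}\,u$ satisfies $\Delta v=qv$ with $q=\Delta\sqrt{\gamma_0}/\sqrt{\gamma_0}$ bounded. Let $v|_{\partial B_1}$ be a nonzero sum of spherical harmonics of degree at most $l$, where $l\geq1$. Put
$$H(\rho)=\int_{\partial B_\rho}v^2,\qquad D(\rho)=\int_{\partial B_\rho}v\,\partial_\rho v=\int_{B_\rho}(|\nabla v|^2+qv^2),\qquad F=\frac{\rho D}{H}.$$
Constants below depend only on $d$, $r$ and $\gamma_0$.

Since $\int_{\partial B_\rho}\gamma_0u\,\partial_\rho u\ge0$, the function $e^{C\rho}\rho^{1-d}H(\rho)$ is nondecreasing. For $r\le\rho\le1$ with $H(\rho)>0$, and a suitable constant $C_0$, we get
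$$\|v\|_{B_\rho}^2\le CH,\qquad F+C_0\ge1,\qquad\|\nabla v\|^2_{B_\rho}\le C(F+C_0)H. \tag{4.2}$$
We have $H'=(d-1)H/\rho+2D$. Rellich's identity reads
$$\rho\int_{\partial B_\rho}\big(|\nabla v|^2-2(\partial_\rho v)^2\big)=(d-2)\int_{B_\rho}|\nabla v|^2-2\int_{B_\rho}qv\,x\cdot\nabla v .$$
Together with (4.2) it gives
$$D'=2\int_{\partial B_\rho}(\partial_\rho v)^2+\frac{d-2}\rho D+O\big(H\sqrt{F+C_0}\big).$$
By the Cauchy–Schwarz inequality,
$$F'=\frac{2\rho}{H^2}\Big(H\int_{\partial B_\rho}(\partial_\rho v)^2-D^2\Big)+O\big(\sqrt{F+C_0}\big)\ge-C\sqrt{F+C_0}. \tag{4.3}$$

The form $\int(|\nabla w|^2+qw^2)$ equals $\int\gamma_0|\nabla(w/\sqrt{\gamma_0})|^2$ on $H_0^1(B_1)$. Hence $v$ minimizes it among functions with the same trace. Comparison with the harmonic extension gives $F(1)\le l+C$.

Integrating (4.3) inwards yields $F\le l+C\sqrt l$ for as long as $H>0$. The formula for $H'$ then shows that $H$ stays positive on $[r,1]$, and that
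$$H(r)\ge e^{-2bl-C\sqrt l}H(1).$$

Now impose the single condition $\int_{\partial B_r}u=0$. The trace and Poincaré inequalities give $H(r)\le C\|\nabla u\|^2_{B_r}$, while (4.2) gives $\|\nabla u\|^2_{B_1}\le ClH(1)$. Consequently
$$s_{m_l-1}\ge e^{-bl-C\sqrt l},$$
where $m_l\sim2l^{d-1}/(d-1)!$ is the dimension of the space of spherical harmonics of degree at most $l$. This proves the lower bound for $N(T)$ in (4.1). It also proves the lower bound for the sum, which equals $\int_0^TN$.

The upper bound for the sum is Proposition 3.1 with $E=\emptyset$ and $\varphi=b^{-1}\log(|x|/r)$ truncated to $[0,1]$, because $c_d|\mathbb S^{d-1}|=2/d!$. Since $N$ is nondecreasing, the asymptotics of $\int_0^TN$ determine those of $N$. ∎

For a ball $B(z,R)\Subset B_1$ there is a Möbius transformation $\Phi$ of $B_1$ onto itself with $\Phi(B_r)=B(z,R)$, where
$$r=\frac{1+R^2-|z|^2-\sqrt{((1-R)^2-|z|^2)((1+R)^2-|z|^2)}}{2R};$$
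see [12] for $d=2$ and [11] in general.

**Theorem 4.2.** *Let $\Omega=B_1$, let $\gamma_0\in C^2(\overline\Omega)$ be positive, and let $A>-1$, $A\ne0$. The singular values of $\Lambda((1+A\chi_{B(z,R)})\gamma_0)-\Lambda(\gamma_0)$ satisfy*
$$\log\frac1{\lambda_j}\sim2\log\frac1r\,\Big(\frac{(d-1)!}2\,j\Big)^{1/(d-1)},\qquad j\to\infty,$$
*and*
$$\lim_{\delta\to0}\frac{\mathcal I(\delta)}{\log^d(1/\delta)}=\frac{2^{2-d}}{d!\,\log^{d-1}(1/r)}=2^{1-d}c_d\operatorname{Cap}_1\big(\overline{B(z,R)},\Omega\big).$$

*Proof.* Let $|\Phi'|$ be the conformal factor of $\Phi$. Composition with $\Phi$ maps solutions for $\gamma_0$ to solutions for the $C^2$ conductivity $|\Phi'|^{d-2}\gamma_0\circ\Phi$. It changes the norms $\|\nabla u\|_F$ by bounded factors. The two asymptotic formulas therefore follow from Lemma 4.1 and Lemma A.1(2).

Composition with $\Phi$ also preserves $\int|\nabla\varphi|^d$, so the capacity is at most $|\mathbb S^{d-1}|\log^{1-d}(1/r)$. Theorem 3.2 gives the reverse inequality. ∎

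## 5. Distinguishability of cloaked inclusions

In this section $\gamma_0$ is the restriction to $\Omega$ of a positive $C^2$ function on $\mathbb R^d$. It is the medium that a cloak tries to imitate, and $\gamma_0=1$ is the main example. We fix a measurable set $E\Subset\Omega$ and a contrast $A>-1$, $A\ne0$. For a conductivity $\sigma$ we put
$$\sigma_E=(1+A\chi_E)\sigma,$$
and $\lambda_j$ now denotes the singular values of $\Lambda(\sigma_E)-\Lambda(\sigma)$.

The idea is to place $\Omega$ between two concentric spheres. If $\sigma$ looks like $\gamma_0$, the transmission between the spheres is maximal by Lemma 4.1. If $E$ is hidden, Proposition 3.1 shows that it is not.

**Proposition 5.1.** *Let $x_0\notin\overline\Omega$, $\psi(x)=\log|x-x_0|$ and $\beta>0$. There are $c,T_0>0$, depending only on $\Omega,\gamma_0,E,A,M,x_0,\beta$, with the following property. Suppose that $\sigma\in\mathcal S_M$ and $T\ge T_0$ satisfy $\omega(\sigma,1/T)\le c$ and*
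$$\int_{\Omega\setminus E}W(\sigma,\nabla\psi)\,dx\le\int_\Omega|\nabla\psi|^d\,dx-\beta . \tag{5.1}$$
*Then at least one of the following holds:*

- (a) $\|\Lambda(\sigma)-\Lambda(\gamma_0)\|_*\ge e^{-4T}$;
- (b) $\lambda_j\ge e^{-4T}$ *for all* $j\le cT^{d-1}$.

*Proof.* Take $x_0=0$, and choose $r<R$ with $\overline\Omega\subset B_R\setminus\overline{B_r}$. Put
$$K=\overline{B_r},\qquad U=B_R,\qquad b=\log(R/r),\qquad a=\frac2{d!\,b^{d-1}} .$$
Let $\bar\sigma$ equal $\sigma$ in $\Omega$ and $\gamma_0$ in $U\setminus\Omega$, and enlarge $M$ to cover $\gamma_0$ on $U$. Let $\varphi$ be $b^{-1}\log(|x|/r)$ truncated to $[0,1]$. By (5.1),
$$c_d\int_{U\setminus E}W(\bar\sigma,\nabla\varphi)\,dx\le a-4\eta,\qquad\text{where }\eta=\tfrac14c_d\beta b^{-d}. \tag{5.2}$$
Let $\theta$ and $C_\eta$ be given by Proposition 3.1 for these data. Below, "$T$ large" and $o(1)$ are uniform in $\sigma$.

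Suppose that (a) and (b) both fail. Write $s_j^0=s_j(\gamma_0;K,U)$ and $m=\#\{j:s_j^0>e^{-T}\}$. Lemma 4.1 gives $m\le CT^{d-1}$. Since (a) fails, Lemma A.2 and the min–max principle give, for $T$ large and a constant $c_1>0$,
$$s_j(\bar\sigma;K,U)\ge2c_1\big(s_j^0-Ce^{-4T}\big)\ge c_1s_j^0,\qquad j\le m .$$
Let $X_0\subset\mathcal H(\bar\sigma,U)$ be the span of the first $m$ singular vectors. Then
$$\|\nabla u\|_K\ge c_1e^{-T}\|\nabla u\|_U,\qquad u\in X_0, \tag{5.3}$$
and Lemma 4.1 gives
$$\sum_j\big(T+\log s_j(X_0)\big)_+\ge(a-o(1))T^d. \tag{5.4}$$

Since (b) fails, Lemma A.1(2) provides a subspace of $\mathcal H(\sigma,\Omega)$, of codimension at most $cT^{d-1}$, on which
$$\|\nabla u\|_E\le Ce^{-2T}\|\nabla u\|_\Omega .$$
Let $X$ consist of those $u\in X_0$ whose restriction to $\Omega$ lies in this subspace. By (5.3) we have $\|\nabla u\|_E\le Ce^{-T}\|\nabla u\|_K$ on $X$. So (3.1) holds for $T$ large.

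The singular values on $X$ interlace those on $X_0$, and every term in (5.4) is at most $T$. Passing from $X_0$ to $X$ therefore lowers the sum by at most $cT^d$. Proposition 3.1 and (5.2) now give
$$a-o(1)-c\le a-3\eta+C_\eta\varpi .$$
Here $\varpi\le c+o(1)$, since the moduli of $\chi_E$ and of $\gamma_0\chi_{U\setminus\Omega}$ tend to zero. This is a contradiction when $(1+C_\eta)c\le\eta$ and $T$ is large. ∎

For an isotropic conductivity, (5.1) holds automatically with $\beta=\int_E|\nabla\psi|^d$. This is the only place where isotropy of the cloak is used.

**Theorem 5.2.** *Let $d\ge2$, let $|E|>0$, and let $\gamma\in\mathcal S_M$ be isotropic.*

1. *If $\Lambda(\gamma)=\Lambda(\gamma_0)$, then $\Lambda(\gamma_E)\ne\Lambda(\gamma_0)$. More precisely, there are $c,C>0$ such that for all large $j$*
$$\exp\big(-Cj^{1/(d-1)}\big)\le\lambda_j\le\exp\big(-cj^{1/(d-1)}\big).$$
2. *If $\gamma$ has finite total variation $|D\gamma|(\Omega)$, then*
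$$\max\big\{\|\Lambda(\gamma)-\Lambda(\gamma_0)\|_*,\ \|\Lambda(\gamma_E)-\Lambda(\gamma_0)\|_*\big\}\ge\exp\big(-C(1+|D\gamma|(\Omega))\big),$$
*where $C$ depends only on $\Omega,\gamma_0,E,A$ and $M$.*

*In particular, no bounded and uniformly positive isotropic conductivity is a perfect cloak for a set of positive measure.*

*Proof.* Fix any $x_0\notin\overline\Omega$ and put $\beta=\int_E|\nabla\psi|^d>0$.

In part 1, alternative (a) of Proposition 5.1 never holds, and $\omega(\gamma,1/T)\to0$. So (b) holds for all large $T$. Taking $T=(j/c)^{1/(d-1)}$ gives the lower bound. The upper bound is Corollary 3.3.

In part 2, the extension of $\gamma$ by zero has total variation at most $|D\gamma|(\Omega)+M|\partial\Omega|$. Hence $\omega(\gamma,1/T)\le c$ for $T=C(1+|D\gamma|(\Omega))$. Increase $C$ so that also $T\ge T_0$ and $cT^{d-1}\ge1$. Then either $\|\Lambda(\gamma)-\Lambda(\gamma_0)\|_*$ or $\lambda_1=\|\Lambda(\gamma_E)-\Lambda(\gamma)\|_*$ is at least $e^{-4T}$. The triangle inequality completes the proof. ∎

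The assumption $E\Subset\Omega$ is no restriction in the first assertion of part 1. A set of positive measure contains a compact set of positive measure, and the DN map is monotone in the conductivity.

The same argument shows how much anisotropy a perfect cloak would need.

**Corollary 5.3.** *Let $\sigma\in\mathcal S_M$ satisfy $\Lambda(\sigma)=\Lambda(\sigma_E)=\Lambda(\gamma_0)$. Then for every unit vector $\xi$*
$$\int_{\Omega\setminus E}\frac{(\sigma\xi\cdot\xi)^{d/2}}{\sqrt{\det\sigma}}\,dx\ge|\Omega| .$$
*If the ratio of the largest to the smallest eigenvalue of $\sigma(x)$ is at most $\Theta$ on $\Omega\setminus E$, then*
$$\Theta\ge\big(1-|E|/|\Omega|\big)^{-2/(d-1)} .$$

*Proof.* Neither (a) nor (b) holds for large $T$, so (5.1) fails for every $x_0$ and every $\beta>0$. Thus
$$\int_{\Omega\setminus E}W(\sigma,\nabla\psi)\,dx\ge\int_\Omega|\nabla\psi|^d\,dx .$$
Take $x_0=-t\xi$, multiply by $t^d$ and let $t\to\infty$. Since $t\nabla\psi\to\xi$ uniformly on $\Omega$, the first inequality follows. The second follows from $W(\sigma,\xi)\le\Theta^{(d-1)/2}$. ∎

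*Remark.* The corollary has content also for $E=\emptyset$. It shows that no bounded isotropic $\gamma$ has the DN map of a constant anisotropic matrix $S$. Indeed, a linear change of variables turns $S$ into a constant isotropic conductivity and $\gamma$ into a multiple of $\gamma S^{-1}$. But $W(\gamma S^{-1},\xi)<1$ when $\xi$ is an eigenvector for the largest eigenvalue of $S$.

## 6. Conclusions

The information that EIT data contain about an inclusion is bounded by the conformal capacity of the inclusion in the domain. To leading order, no choice of bounded isotropic background can exceed this bound, and for ball inclusions every $C^2$ isotropic background attains it. The Möbius invariance used in [11, 12] is thus a special case of a conformal invariance that persists for arbitrary shapes and measurable media.

Since smooth media attain the bound, an isotropic medium cannot hide a region and still appear smooth from the outside. Perfect cloaking with bounded isotropic materials is impossible at every contrast. At fixed contrast, approximate cloaking to accuracy $\delta$ needs a total variation of order at least $\log(1/\delta)$.

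The paper does not decide whether $\Lambda(\gamma)=\Lambda(1)$ implies $\gamma=1$ for every bounded measurable isotropic $\gamma$ when $d\ge3$. Nor does it determine the shapes and backgrounds, beyond those of Theorem 4.2, for which (1.2) is an equality.

## Appendix A. Comparison and gluing of DN maps

The following facts are standard, and proofs are included for completeness. The inequalities behind Lemma A.1(2) go back to [20, 18]. We write $u_f$ and $\tilde u_f$ for the solutions for $\sigma$ and $\tilde\sigma$ with trace $f$. Modulo constants, $\|\nabla u_f\|_\Omega$ is comparable to $\|f\|_{H^{1/2}}$.

**Lemma A.1.** *Let $\lambda_j$ be the singular values of $\Lambda(\tilde\sigma)-\Lambda(\sigma)$, where $\sigma\in\mathcal S_M$.*

1. *If $\tilde\sigma\in\mathcal S_M$ equals $\sigma$ outside a compact set $K\subset\Omega$, then for all $m$*
$$\prod_{j\le m}\lambda_j\le\prod_{j\le m}C\,s_j(\sigma;K,\Omega)^2 .$$
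2. *If $\tilde\sigma=(1+A\chi_E)\sigma$ with $E\Subset\Omega$, $A>-1$ and $A\ne0$, then*
$$C^{-1}s_j(\sigma;E,\Omega)^2\le\lambda_j\le C\,s_j(\sigma;E,\Omega)^2 .$$

*The constants depend only on $\Omega$, $M$ and, in part 2, $A$.*

*Proof.* For part 1 we use
$$\langle(\Lambda(\tilde\sigma)-\Lambda(\sigma))f,g\rangle=\int_K(\tilde\sigma-\sigma)\nabla\tilde u_f\cdot\overline{\nabla u_g}$$
and the energy estimate $\|\nabla(\tilde u_f-u_f)\|_\Omega\le C\|\nabla u_f\|_K$. The form is thus bounded by $C\|\nabla u_f\|_K\|\nabla u_g\|_K$. So the difference of the DN maps factors as $R^*BR$, where $Rf=\nabla u_f|_K$ and $\|B\|\le C$. Horn's inequality [17], which states that $\prod_{j\le m}s_j(YZ)\le\prod_{j\le m}s_j(Y)s_j(Z)$, gives the claim.

For part 2 put $e(f)=\int_E\sigma\nabla u_f\cdot\overline{\nabla u_f}$. Test the Dirichlet principle for $\tilde\sigma$ with $u_f$, and test the dual principle with the current $\sigma\nabla u_f$. This gives
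$$\frac A{1+A}\,e(f)\le\langle(\Lambda(\tilde\sigma)-\Lambda(\sigma))f,f\rangle\le A\,e(f).$$
Both bounds have the sign of $A$, and the min–max principle applies. ∎

**Lemma A.2.** *Let $U$ be a ball with $\Omega\Subset U$, and let $\sigma,\sigma_0\in\mathcal S_M$ on $U$ agree outside $\Omega$. Let $u,u_0$ be the corresponding solutions in $U$ with the same trace on $\partial U$. Then $\|\nabla u\|_U$ and $\|\nabla u_0\|_U$ are comparable, and*
$$\|\nabla(u-u_0)\|_{U\setminus\Omega}\le C\,\|\Lambda(\sigma)-\Lambda(\sigma_0)\|_*\,\|\nabla u_0\|_U,$$
*where the DN maps are those of $\Omega$, and $C$ depends only on $\Omega$ and $M$.*

*Proof.* The first claim is the Dirichlet principle. Let $w$ equal $u_0$ outside $\Omega$, and let it solve the equation for $\sigma$ in $\Omega$ with the trace of $u_0$ on $\partial\Omega$. For $\phi\in H_0^1(U)$,
$$\int_U\sigma\nabla(w-u)\cdot\overline{\nabla\phi}=\langle(\Lambda(\sigma)-\Lambda(\sigma_0))u_0|_{\partial\Omega},\phi|_{\partial\Omega}\rangle .$$
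Take $\phi=w-u$, and use that DN maps are symmetric and annihilate constants. ∎
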